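\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\To{\longrightarrow}
\newcommand\into{\hookrightarrow}
\newcommand{\rt}[1]{\xrightarrow{\ #1\ }}
\renewcommand\hom{\mathcal H\!om}
\newcommand\ext{\mathcal E\!xt}
\newcommand\vir{\mathrm{vir}}
\newcommand\rk{\operatorname{rank}}
\newcommand\id{\operatorname{id}}
\newcommand\Cone{\operatorname{Cone}}
\newcommand\Pic{\operatorname{Pic}}

\numberwithin{equation}{section}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newenvironment{rmk}{\medskip\noindent\textbf{Remark}.}{\medskip}

\title[Zero loci and nested Hilbert schemes]{Zero loci and nested Hilbert schemes:\\ a short proof of the Gholampour--Thomas theorem}
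\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gholampour and Thomas showed that the virtual cycle of a nested Hilbert scheme of points on a projective surface pushes forward to a product of Carlsson--Okounkov classes. We give a short proof of their theorem, including the construction of the perfect obstruction theory.

The proof rests on two exact sequences of sheaves with finite support on the surface. No cohomology of $\cO_S$ has to be split off, and the obstruction theory is written down on the nested Hilbert scheme itself. The same sequences give the generalised Carlsson--Okounkov vanishing.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A virtual cycle \cite{BF} is easiest to compute when its scheme is cut out of a smooth variety by a section of a vector bundle, for then it pushes forward to the top Chern class. For nested Hilbert schemes of points, Gholampour and Thomas \cite{GT1} used a more elaborate model, the deepest degeneracy locus of a complex. Here we obtain their theorem directly from the zero locus model.

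\medskip\noindent\textbf{Nested Hilbert schemes.}
Fix a smooth complex projective surface $S$ and integers $n_1\ge\cdots\ge n_k\ge0$. Let
$$
\iota\colon\ Z:=S^{[n_1,\ldots,n_k]}\ \into\ A:=S^{[n_1]}\times\cdots\times S^{[n_k]}
$$
be the closed subscheme representing the condition $\cI_1\subseteq\cdots\subseteq\cI_k$ on the universal ideal sheaves. Write $\pi\colon S\times A\to A$ and $p\colon S\times Z\to Z$ for the projections. For $i\le j$ the inclusion $\cI_i\subseteq\cI_j$ gives a map $Rp_*\cO\to R\hom_p(\cI_i,\cI_j)$, and $\ext^1_p(\cI_i,\cI_j)_0$ denotes $h^1$ of its cone.

\begin{thmintro}[{\cite[Theorems 2 and 7.1]{GT1}}]\label{main}\
\begin{enumerate}
\item $Z$ has a perfect obstruction theory $F^\bullet\to\LL_Z$ with
\begin{equation}\label{Tvir}
(F^\bullet)^\vee\ \cong\ \bigg\{\bigoplus_{i=1}^kT_{S^{[n_i]}}\big|_Z\To\bigoplus_{i=1}^{k-1}\ext^1_p(\cI_i,\cI_{i+1})_0\bigg\}.
\end{equation}
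This is isomorphic to the virtual tangent bundle of \cite{GSY1}, which is that of reduced local DT theory \cite{GSY2} and Vafa--Witten theory \cite{TT}.
\item On an affine bundle $\rho\colon\cA\to A$ there are vector bundles $E_1,\ldots,E_{k-1}$, with $\rk E_i=n_i+n_{i+1}$, and maps $\cO\to E_i$ whose degeneracy loci (that is, zero schemes) intersect in $\rho^{-1}(Z)$. The resulting perfect obstruction theory descends to the one in \textup{(1)}.
\item The virtual cycle $[Z]^{\vir}\in A_{n_1+n_k}(Z)$ satisfies
\begin{equation}\label{formula}
\iota_*[Z]^{\vir}\ =\ \prod_{i=1}^{k-1}c_{n_i+n_{i+1}}\big(R\hom_\pi(\cI_i,\cI_{i+1})[1]\big)\cap[A].
\end{equation}
\end{enumerate}
\end{thmintro}

For $k=2$, Gholampour, Sheshmani and Yau \cite{GSY1} had predicted \eqref{formula} and established the toric case.

\medskip\noindent\textbf{Two exact sequences.}
Most of the work in \cite{GT1} is caused by the contributions of $H^1(\cO_S)$ and $H^2(\cO_S)$ to the global Ext groups. These are split off over an affine bundle, and the obstruction theory built there is brought down to $Z$ by comparing four presentations of one degeneracy locus. We work with sheaves of finite support on $S$, which have no higher cohomology to remove.

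Take $k=2$. The obvious equation for $Z$ is the vanishing of $\cI_1\to\cO/\cI_2$. Resolving $\cI_1$ makes this a section $s$ of a tautological bundle $P_0$, whose rank is in general too large. We define a coherent sheaf $H$ on $A$ and exact sequences
$$
P_0\To H\To W\To0,\qquad 0\To\pi_*\ext^1(\cI_1,\cI_2)\To H\To P_1\To0,
$$
with $W$ and $P_1$ locally free. Over $Z$ all the terms are locally free, and dualising gives the obstruction theory. Over an affine base $H\to W$ splits, and $\ker(P_0\oplus W\to P_1)$ is a bundle of rank $n_1+n_2$ containing the section $s$. This gives \eqref{formula}. Twisting by a line bundle gives a second result, which extends one of Carlsson and Okounkov \cite{CO}.

\begin{thmintro}[{\cite[Theorem 3]{GT1}}]\label{van}
Let $n_1,n_2\ge0$ and $\beta\in H_2(S,\Z)$, and let $\cL$ be a Poincar\'e line bundle on $S\times\Pic_\beta(S)$. Then in the Chow ring of $S^{[n_1]}\times S^{[n_2]}\times\Pic_\beta(S)$,
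$$
c_m\big(R\pi_*\cL-R\hom_\pi(\cI_1,\cI_2\otimes\cL)\big)\ =\ 0\qquad\text{for all }m>n_1+n_2.
$$
\end{thmintro}

Neither proof uses the general theorem on degeneracy loci \cite[Theorem 1]{GT1}. For completeness we derive that theorem in Section \ref{deg}.

\medskip\noindent\textbf{Earlier work.}
The closest antecedent is the sequel \cite{GT2}, and we take two ideas from it. One is to use Jouanolou's affine bundle, a suggestion credited there to Bhatt. The other is that lifting a surjection over an affine base turns a K-theory class into a vector bundle \cite[Proposition 2.31]{GT2}. That the Carlsson--Okounkov class becomes a vector bundle on an affine bundle, so that its higher Chern classes vanish, is \cite[Equation 4.27]{GT2}.

Formula \eqref{formula} is proved again in \cite[Theorem 5]{GT2}, using virtual resolutions of degeneracy loci, the removal of $H^2(\cO_S)$, and a comparison theorem. Dominguez and Gholampour \cite{DG} reprove that result by modifying 3-term complexes on a blow up. Both papers also treat nested Hilbert schemes of curves and points, which we do not. What we add is the sheaf $H$ of Lemma \ref{key}. For points it replaces all of this machinery, since it produces the obstruction theory, the bundle with its section, and the map between them.

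Describing nested loci by sections of Ext bundles is an older idea; see Negu\c t \cite{Ne1,Ne2} for $\mathbb P^2$ and for special nestings. For $S=\C^2$, Minddal \cite{Mi} gives a zero locus description inside a noncommutative Hilbert scheme.

\medskip\noindent\textbf{Notation.}
Schemes are quasi-projective over $\C$, and Chow groups have integer coefficients. Any projection $S\times T\to T$ may be called $\pi$, and pullbacks of sheaves usually keep their names. Without a subscript, $\hom$ and $\ext$ are the local sheaves on $S\times T$. As in \cite{GT1}, $\LL_Z$ is the truncated cotangent complex.

\section{Zero loci}\label{zero}

Let $\iota\colon Z\into A$ be any closed subscheme of a smooth variety, with ideal $J$, so that $\LL_Z=\{J/J^2\to\Omega_A|_Z\}$. Suppose we have a vector bundle $V$ on $Z$ and a surjection
$$
\theta\colon V^*\To J/J^2,
$$
which we also regard as a section of $V\otimes J/J^2$. Then
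\begin{equation}\label{pot}
(\theta,\id)\colon\ F^\bullet:=\big\{V^*\rt{d\circ\theta}\Omega_A|_Z\big\}\To\LL_Z
\end{equation}
is bijective on $h^0$ and surjective on $h^{-1}$, so it is a perfect obstruction theory. The map $\theta$ embeds the normal cone $C_{Z/A}$ in $V$, and the virtual cycle of \cite{BF} is its intersection with the zero section, $[Z]^{\vir}=0_V^![C_{Z/A}]$.

If $Z$ is the zero scheme of a section $s$ of a bundle $E$ on $A$, then $s\colon E^*\to J$ restricts to such a surjection
$$
\bar s\colon E^*|_Z\To J/J^2.
$$
Its virtual cycle is the localised top Chern class, so by \cite[Proposition 14.1]{Fu}
\begin{equation}\label{euler}
\iota_*[Z]^{\vir}\ =\ c_{\rk E}(E)\cap[A].
\end{equation}

Let $\rho\colon\cA\to A$ be an affine bundle. By flatness, the conormal sheaf and normal cone of $\rho^{-1}(Z)\subset\cA$ are the pullbacks of those of $Z\subset A$. The obstruction theory given by a pair $(V',\theta')$ on $\rho^{-1}(Z)$ \emph{descends} to \eqref{pot} if some isomorphism $V'\cong\rho^*V$ takes $\theta'$ to $\rho^*\theta$. Since Gysin maps commute with flat pullback, we then have
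\begin{equation}\label{pull}
[\rho^{-1}(Z)]^{\vir}\ =\ \rho^*[Z]^{\vir}.
\end{equation}
We need two standard facts. Every quasi-projective variety $A$ has an affine bundle $\rho\colon\cA\to A$ whose total space is affine \cite[Lemme 1.5]{Jo}. And pullback along an affine bundle is an isomorphism on Chow groups \cite[Corollary 2.5.7]{Kr}.

\section{Two exact sequences}\label{seqs}

In this section $n_1,n_2\ge0$ are arbitrary, and $T$ is any scheme with a map to $S^{[n_1]}\times S^{[n_2]}$.

On $S\times S^{[n_1]}$ fix a surjection from a vector bundle $B_0^*$ onto $\cI_1$. Its kernel $B_1^*$ is flat over $S^{[n_1]}$, and is locally free on each fibre because $S$ is a smooth surface. So it is locally free. Pull this resolution back to $S\times T$ and dualise to get $\partial\colon B_0\to B_1$. Then $R\hom(\cI_1,\cF)=\{B_0\otimes\cF\to B_1\otimes\cF\}$ for any coherent sheaf $\cF$.

Let $e$ be the dual of $B_0^*\to\cI_1\subseteq\cO$, and consider the complex
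\begin{equation}\label{res}
0\To\cO\rt{e}B_0\rt{\partial}B_1\To\omega\To0,\qquad\omega:=\ext^1(\cI_1,\cO).
\end{equation}
On a closed fibre it is exact, since $\hom(I_1,\cO_S)=\cO_S$, and its last term $\ext^2(\cO_S/I_1,\cO_S)$ has length $n_1$. A finite complex of $T$-flat coherent sheaves which resolves its cokernel on every fibre does so globally, and the cokernel is $T$-flat \cite[Tag 00MI]{St}. So \eqref{res} is exact and $\omega$ is flat over $T$. Also $\omega=\ext^2(\cO/\cI_1,\cO)$ is annihilated by $\cI_1$.

Define sheaves on $T$ by
\begin{align*}
P_j&:=\pi_*(B_j/\cI_2B_j)\quad(j=0,1), & W&:=\pi_*(B_1/\partial B_0)=\pi_*\omega,\\
H&:=\pi_*\big(B_1/\partial(\cI_2B_0)\big), & G&:=\pi_*\big(\cI_2B_1/\partial(\cI_2B_0)\big)=\pi_*\ext^1(\cI_1,\cI_2),
\end{align*}
and let $s\in\Gamma(P_0)$ be the class of $e$.

The sheaves being pushed down are cokernels of maps between the $B_j$ and the $B_j\otimes\cI_2$, so they commute with base change. They are annihilated by $\cI_1\cI_2$, so they live on a subscheme finite over $T$, where $\pi_*$ is exact and commutes with base change. Thus \emph{the whole construction commutes with base change in $T$}. By flatness $P_0$, $P_1$ and $W$ are locally free.

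\begin{lem}\label{key}\
\begin{enumerate}
\item[(a)] There are exact sequences
\begin{gather}
\pi_*(\cO/\cI_2)\rt{e}P_0\rt{a}H\To W\To0,\label{one}\\
0\To G\To H\rt{b}P_1\To0,\label{two}
\end{gather}
with $a$ induced by $\partial$. In particular $a(s)=0$.
\item[(b)] The zero scheme of $s$ represents the condition $\cI_1\subseteq\cI_2$.
\item[(c)] In K-theory $P_0+W-P_1=R\pi_*\cO-R\hom_\pi(\cI_1,\cI_2)$. This class has rank $n_1+n_2$.
\item[(d)] If $s=0$ then $H$ is locally free, $P_0$ and $G$ are subbundles of $H$, and $\rk G=n_1+n_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both $\partial B_0$ and $\cI_2B_1$ lie between $\partial(\cI_2B_0)$ and $B_1$. The first gives \eqref{one}, because $\ker\partial=\cO\cdot e$. The second gives \eqref{two}.

(b) After any base change, $s=0$ if and only if $e^*\colon B_0^*\to\cO$ lands in $\cI_2$. The image of $e^*$ is $\cI_1$.

(c) By \eqref{res} we have $R\hom_\pi(\cI_1,\cO)=R\pi_*\cO-W$. Subtracting $R\hom_\pi(\cI_1,\cO/\cI_2)=P_0-P_1$ gives the identity. The rank is $n_1+n_2$ since $\rk B_0-\rk B_1=1$.

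(d) If $s=0$ then the first arrow of \eqref{one} vanishes, so $H$ is an extension of $W$ by $P_0$. By \eqref{two}, $G$ is then the kernel of a surjection of vector bundles, and (c) gives its rank.
\end{proof}

\section{2-step nested Hilbert schemes}\label{2step}

Apply Section \ref{seqs} to $T=A=S^{[n_1]}\times S^{[n_2]}$. Let $J$ be the ideal of $Z=S^{[n_1,n_2]}$, and set $V:=G|_Z$. By Lemma \ref{key}, $V$ is a vector bundle of rank $n_1+n_2$ whose dual is the cokernel of $b^*\colon P_1^*|_Z\to(H|_Z)^*$, and both arrows in
$$
(H|_Z)^*\rt{a^*}P_0^*|_Z\rt{\bar s}J/J^2
$$
are onto. Their composition kills $P_1^*|_Z$, because already over $A$ the composition $P_1^*\to P_0^*\to J\subseteq\cO_A$ is $ba(s)=0$. So it induces a surjection $\theta\colon V^*\to J/J^2$, and hence a perfect obstruction theory \eqref{pot} on $Z$. As a section,\footnote{This is consistent with $a(s)=0$: the sheaf $H$ need not be flat over $A$, so $H\otimes J\to H$ can have a kernel.}
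\begin{equation}\label{theta}
\theta\ =\ a(\bar s)\ \in\ \Gamma(V\otimes J/J^2)\ \subseteq\ \Gamma(H|_Z\otimes J/J^2).
\end{equation}

To identify its terms, let $u\colon\cI_1\into\cI_2$ be the inclusion over $S\times Z$. For $i\le j$, \eqref{res} gives $\cO\subseteq\hom(\cI_i,\cI_j)\subseteq\hom(\cI_i,\cO)=\cO$. So there is an exact triangle
\begin{equation}\label{tri}
\cO\To R\hom(\cI_i,\cI_j)\To\ext^1(\cI_i,\cI_j)[-1],
\end{equation}
whose last term has support finite over $Z$. Applying $Rp_*$ shows that
$$
\ext^1_p(\cI_i,\cI_j)_0\ =\ p_*\ext^1(\cI_i,\cI_j).
$$
In particular $V=\ext^1_p(\cI_1,\cI_2)_0$. Write
$$
\delta\colon\ p_*\hom(\cI_i,\cO/\cI_j)\To p_*\ext^1(\cI_i,\cI_j)
$$
for the connecting map. For $i=j$ this is the usual isomorphism $T_{S^{[n_i]}}|_Z\cong\ext^1_p(\cI_i,\cI_i)_0$. (The adjacent maps $\cO\to\hom(\cI_i,\cO/\cI_i)$ and $\ext^1(\cI_i,\cO)\otimes\cI_i\to\ext^1(\cI_i,\cO)$ of the long exact sequence are zero.)

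\begin{prop}\label{tangent}
The perfect obstruction theory defined by $\theta$ has virtual tangent bundle
$$
T_{S^{[n_1]}}|_Z\oplus T_{S^{[n_2]}}|_Z\To\ext^1_p(\cI_1,\cI_2)_0,\qquad(\xi_1,\xi_2)\longmapsto u\circ\xi_1-\xi_2\circ u.
$$
\end{prop}

\begin{proof}
By \eqref{theta} the arrow is $a\circ ds$, where $ds\colon T_A|_Z\to P_0|_Z$ is the derivative of $s$ along its zero scheme. We find $ds$ by the familiar tangent space calculation; compare \cite{Ch}. Write $\xi_j=\delta\phi_j$ with $\phi_j\colon\cI_j\to\cO/\cI_j$ defined over an open set of $Z$. The corresponding first order deformations are
$$
\widetilde\cI_j\ =\ \big\{f+\epsilon g\ :\ f\in\cI_j,\ \ g\bmod\cI_j=\phi_j(f)\big\}\ \subseteq\ \cO[\epsilon].
$$
On this family $s$ is given by the map $\widetilde\cI_1\to\cO[\epsilon]/\widetilde\cI_2$. It sends $f+\epsilon g$ to $\epsilon\big(q\phi_1(f)-\phi_2(f)\big)$, where $q\colon\cO/\cI_1\to\cO/\cI_2$ is the quotient map. So
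$$
ds(\xi_1,\xi_2)\ =\ q\phi_1-\phi_2u\ \in\ p_*\hom(\cI_1,\cO/\cI_2)\ \subseteq\ P_0|_Z.
$$
The map $a$ lifts an element to $B_0$, applies $\partial$, and reduces modulo $\partial(\cI_2B_0)$. On $p_*\hom(\cI_1,\cO/\cI_2)$ this is the definition of $\delta$. By naturality, $\delta(q\phi_1-\phi_2u)=u\circ\xi_1-\xi_2\circ u$.
\end{proof}

\begin{rmk}
In the same way, $\bar s$ is the map $\cI_1\to(\cO/\cI_2)\otimes J/J^2$ induced by $\cI_1\to\cO/\cI_2$, and $\theta$ is its image under the connecting map. So $\theta$ does not depend on the choice of resolution.
\end{rmk}

\subsection{Splitting over an affine base}
Let $\rho\colon\cA\to A$ be an affine bundle with $\cA$ affine, and pull everything back to $\cA$. There $W$ is projective, so $H\to W$ has a right inverse $\lambda$. By \eqref{one} and \eqref{two} both arrows in
\begin{equation}\label{Edef}
P_0\oplus W\rt{(a,\lambda)}H\rt{b}P_1
\end{equation}
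are onto. Let $E$ be the kernel of their composition. It is a subbundle of $P_0\oplus W$, of class $P_0+W-P_1$ and rank $n_1+n_2$. Since $a(s)=0$ it has the section $\sigma:=(s,0)$.

\begin{thm}\label{push}
The zero scheme of $\sigma$ is $\rho^{-1}(Z)$, and its perfect obstruction theory descends to the one defined by $\theta$. Moreover
$$
\iota_*[Z]^{\vir}\ =\ c_{n_1+n_2}\big(R\hom_\pi(\cI_1,\cI_2)[1]\big)\cap[A].
$$
\end{thm}

\begin{proof}
As $E$ is a subbundle, $\sigma$ has the same zero scheme as $s$, namely $\rho^{-1}(Z)$. The surjection $(a,\lambda)$ maps $E$ onto $\ker b=G$. Restricting to $\rho^{-1}(Z)$ gives a surjection
$$
E|_{\rho^{-1}(Z)}\To\rho^*V
$$
between bundles of equal rank, which is therefore an isomorphism. It takes $\bar\sigma=(\bar s,0)$ to $a(\bar s)$, which is $\rho^*\theta$ by \eqref{theta}. This proves descent.

By \eqref{euler} and \eqref{pull} we get $\rho^*\iota_*[Z]^{\vir}=c_{n_1+n_2}(E)\cap[\cA]$. Since $R\pi_*\cO$ is a multiple of $\cO$ in K-theory, Lemma \ref{key}(c) gives $c(E)=\rho^*c\big(R\hom_\pi(\cI_1,\cI_2)[1]\big)$. The formula follows because $\rho^*$ is injective.
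\end{proof}

\begin{rmk}
The zero locus description does not hold on $A$ itself in general. For $n_1=n_2=1$ it would exhibit the diagonal of $S\times S$ as the zero scheme of a section of a rank 2 bundle. This is the diagonal property of \cite{PSP}, which fails for K3 surfaces of Picard rank one.
\end{rmk}

\section{$k$-step nested Hilbert schemes}\label{kstep}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z\subseteq A$ be as in the Introduction, with ideal $J$. Apply Section \ref{seqs} with $T=A$ to each pair $(\cI_i,\cI_{i+1})$, and let $P_j,W,H,G,a,b,s$ now denote the direct sums over $1\le i<k$. The sums of the sequences \eqref{one} and \eqref{two} are exact, $a(s)=0$, the zero scheme of $s$ is $Z$, and $P_0|_Z$ and $V:=G|_Z$ are subbundles of the vector bundle $H|_Z$.

These are the only properties used to construct $\theta$. So $\theta=a(\bar s)$ again defines a perfect obstruction theory, of virtual dimension
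$$
2\sum_{i=1}^kn_i-\sum_{i=1}^{k-1}(n_i+n_{i+1})\ =\ n_1+n_k.
$$
The $i$th component of $a\circ ds$ is pulled back from $S^{[n_i,n_{i+1}]}$. By Proposition \ref{tangent} the virtual tangent bundle is therefore \eqref{Tvir}, with arrow
\begin{equation}\label{arrow}
(\xi_i)_{i=1}^k\ \longmapsto\ (u_i\circ\xi_i-\xi_{i+1}\circ u_i)_{i=1}^{k-1},\qquad u_i\colon\cI_i\into\cI_{i+1}.
\end{equation}

Over an affine bundle with affine total space, choose $\lambda$ one summand at a time. Then \eqref{Edef} defines $E=\bigoplus E_i$ with its section $\sigma$, and $\rk E_i=n_i+n_{i+1}$. The proof of Theorem \ref{push} applies unchanged. It gives (2), and also (3), since the top Chern class of $E$ is the product of those of the $E_i$.

It remains to compare \eqref{Tvir} with the virtual tangent bundle of \cite{GSY1}. The latter is $Rp_*\Cone(f)$, where
$$
f\colon\ \bigg(\bigoplus_{i=1}^kR\hom(\cI_i,\cI_i)\bigg)_{\!0}\To\bigoplus_{i=1}^{k-1}R\hom(\cI_i,\cI_{i+1})
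$$
is given, up to an overall sign, by the formula \eqref{arrow}. The subscript $0$ removes the diagonal copy of $\cO$, which the trace splits off. By \eqref{tri} both sides have cohomology only in degrees $0$ and $1$, and $h^0(f)$ is the isomorphism
$$
\cO^{\oplus k}/\cO\To\cO^{\oplus(k-1)},\qquad(t_i)\longmapsto(t_i-t_{i+1}).
$$
So $\Cone(f)$ is quasi-isomorphic to the 2-term complex $h^1(f)$, placed in degrees $0$ and $1$:
$$
\bigoplus_{i=1}^k\ext^1(\cI_i,\cI_i)\To\bigoplus_{i=1}^{k-1}\ext^1(\cI_i,\cI_{i+1}).
$$
These sheaves have support finite over $Z$, so applying $Rp_*$ gives \eqref{Tvir} with the arrow \eqref{arrow}.
\end{proof}

\begin{rmk}
As in \cite{GT1}, the comparison is between virtual tangent bundles, not between their maps to $\LL_Z$, and the passage from \cite{GSY1} to DT and Vafa--Witten theory is that of \cite{GSY2,TT}. On a projective scheme the virtual cycle depends only on the K-theory class of the virtual tangent bundle \cite[Theorem 4.6]{Si}. So our $[Z]^{\vir}$ equals the cycles of \cite{GSY1} and \cite{GT1}.
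\end{rmk}

\section{Carlsson--Okounkov vanishing}

\begin{proof}[Proof of Theorem \ref{van}]
Take $T=S^{[n_1]}\times S^{[n_2]}\times\Pic_\beta(S)$ in Section \ref{seqs}, and tensor every sheaf by $\cL$ before applying $\pi_*$. The sequences \eqref{one} and \eqref{two} stay exact, and Lemma \ref{key}(c) becomes
$$
P_0+W-P_1\ =\ R\pi_*\cL-R\hom_\pi(\cI_1,\cI_2\otimes\cL).
$$
On an affine bundle over $T$ with affine total space, the kernel of \eqref{Edef} is a vector bundle of rank $n_1+n_2$ in this class. Its Chern classes vanish above that degree, and pullback from $T$ is injective on Chow groups.
\end{proof}

\section{Degeneracy loci}\label{deg}

Section \ref{zero} also gives the remaining theorem from the introduction of \cite{GT1}. The argument is the standard reduction to the universal case, and we claim no novelty for it; compare the excess Porteous formula \cite[Example 14.4.7]{Fu}.

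\begin{prop}[{\cite[Theorem 1]{GT1}}]
Let $\sigma\colon E_0\to E_1$ be a map of vector bundles of ranks $r_0,r_1$ on a smooth variety $A$, with rank at least $r$ everywhere. Let $Z$ be the zero scheme of $\bigwedge^{r+1}\sigma$. Then the kernel $h^0$ and cokernel $h^1$ of $\sigma|_Z$ are locally free, and $Z$ has a perfect obstruction theory $\{(h^1)^*\otimes h^0\to\Omega_A|_Z\}\to\LL_Z$ with
$$
\iota_*[Z]^{\vir}\ =\ \det\big(c_{r_1-r+j-i}(E_1-E_0)\big)_{1\le i,j\le r_0-r}\cap[A].
$$
\end{prop}

\begin{proof}
Let $M$ be the open set of maps of rank at least $r$ in the total space of $E_0^*\otimes E_1$. Let $\tau$ be the tautological map on $M$, and $\Sigma$ the zero scheme of $\bigwedge^{r+1}\tau$. Locally $\tau$ has blocks $\tau_{ij}$ with $\tau_{11}$ invertible of size $r$. Row and column operations turn it into $\tau_{11}\oplus\nu$, where $\nu=\tau_{22}-\tau_{21}\tau_{11}^{-1}\tau_{12}$. The entries of $\nu$ generate the ideal of $\Sigma$ and have independent differentials.

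So $\Sigma$ is smooth of codimension $(r_0-r)(r_1-r)$, and the kernel and cokernel of $\tau|_\Sigma$ are locally free and commute with base change. As a map from the kernel to the cokernel, $d\tau$ is independent of trivialisations and equals $d\nu$. It therefore identifies the conormal bundle of $\Sigma$ with $(\operatorname{coker}\tau|_\Sigma)^*\otimes\ker\tau|_\Sigma$.

View $\sigma$ as a section $A\to M$. Then $Z=\sigma^{-1}(\Sigma)$, so we get a surjection $(h^1)^*\otimes h^0\to J/J^2$ and a perfect obstruction theory \eqref{pot}. Its virtual cycle is by definition the refined intersection of $\Sigma$ with $\sigma(A)$, whose image in $A_*(A)$ is $\sigma^*[\Sigma]$ by \cite[Theorems 6.2 and 6.4]{Fu}. As $\Sigma$ has the expected codimension in the smooth variety $M$, the classical Thom--Porteous formula \cite[Theorem 14.4]{Fu} says that $[\Sigma]$ is the stated determinant.
\end{proof}

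\end{document}
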